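\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Miyaoka--Yau inequality for matroids with long lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\rk}{{\rm rk}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a simple matroid of rank $d+1\ge3$. If $M$ comes from a hyperplane
arrangement over some field, its Chern numbers are those of the sheaf of
logarithmic differential forms on the wonderful compactification of the
complement. For every $d$ we prove the Miyaoka--Yau inequality
$d\,c_1^d\le2(d+1)c_2c_1^{d-2}$, provided each line of $M$ has at least
$45(d+1)^4$ points. Under a similar hypothesis we find the sharp upper bound for
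every Chern number in terms of $c_d$, for example $c_1^d\le(d+1)^{d-1}c_d$. In
each case equality characterizes the finite projective geometries.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $Y$ be a smooth projective variety of dimension $d\ge2$, let $D\subset Y$ be
a simple normal crossings divisor with $K_Y+D$ nef, and let $c_i$ be the Chern
classes of $\Omega^1_Y(\log D)$. In characteristic zero one has the
Miyaoka--Yau inequality
\begin{gather}d\,c_1^d\le2(d+1)\,c_2c_1^{d-2},\label{my}\end{gather}
see \cite{yau}, \cite{gt}. In characteristic $p$ it fails already for surfaces.
It is therefore surprising that for the complement of a line arrangement it
holds over every field. This was observed by Eterovi\'c, Figueroa and Urz\'ua
\cite{efu}. Mannino \cite{man} defined Chern numbers for arbitrary matroids, by
means of the cycles of L\'opez de Medrano, Rinc\'on and Shaw \cite{lrs}, and
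proved (\ref{my}) for all matroids of rank three. In that rank $3c_2-c_1^2$ is
the number of lines minus the number of points, so (\ref{my}) is the theorem of
de Bruijn and Erd\H{o}s \cite{dbe}, and finite projective planes give equality.
In higher dimension the natural extremal candidate is the arrangement of all
rational hyperplanes in ${\mathbb P}^d_{{\mathbb F}_q}$. Its wonderful
compactification is a component of the reduction of Drinfel'd's symmetric space,
whose compact quotients have the Chern ratios of ball quotients \cite{kur},
\cite{mus}.

This raises the question whether (\ref{my}) holds for matroids of higher rank,
and in particular for hyperplane arrangements in characteristic $p$. We know of
no published result on it. Cheng and Lin \cite{cl} and Cheng \cite{che} prove
inequalities of Miyaoka--Yau type in every rank, but these concern the
non-logarithmic tangent class and are polarized by the hyperplane class instead
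of $c_1$. Here we answer the question in every rank for matroids whose lines have
sufficiently many points. {\it We do not settle it for arbitrary matroids.}

To state the result let $M$ be simple of rank $r=d+1\ge3$. Let $\delta(M)$ be the
number of flags of flats of ranks $2,\ldots,d$ minus the number of flags of flats
of ranks $1,\ldots,d-1$. This integer is nonnegative. For a partition $\lambda$
of $d$ put $c_\lambda=\prod_ic_{\lambda_i}$ and
$b_\lambda=\prod_i\binom{r}{\lambda_i}$. Thus the $b_\lambda$ are the Chern
numbers of ${\mathbb P}^d$.\\

{\bf Theorem:} (see Theorems \ref{mythm} and \ref{euler}) {\it Suppose that each
line of $M$ has at least $t$ points.\\
(a) If $t\ge45r^4$ then
$$2(d+1)\,c_2c_1^{d-2}-d\,c_1^d\ \ge\ (d-1)^{d-2}\,\delta(M)\ \ge\ 0.$$
(b) If $t\ge6r^5$ then for every partition $\lambda\ne(d)$ of $d$
$$\frac{c_d}{d+1}-\frac{c_\lambda}{b_\lambda}\ \ge\ \frac{\delta(M)}{r^3}\ \ge\ 0.$$
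In particular $c_1^d\le(d+1)^{d-1}c_d$.\\
In both (a) and (b) the left hand side vanishes if and only if $M$ is a finite
projective geometry.}\\

There are many such matroids; examples are given at the end of section
\ref{ineq}. None of them is realizable in characteristic zero, so the analytic
theory says nothing about them.

The proof goes as follows. Each Chern number is a signed combination of flag
numbers of $M$ (section \ref{chern}). By the cycle lemma, its deviation from the
Chern ratios of the ball involves only differences between flag numbers whose
types are cyclic rotations of each other. Such differences can be tiny compared
with the flag numbers themselves, as the deletion of one point from a projective
geometry shows. So all error terms have to be measured against $\delta(M)$. For
this we use a random exchange of flags which preserves the uniform distribution
(section \ref{exch}), and an approximate formula which counts each interval by
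the sizes of its lines (section \ref{long}). The outcome is an asymptotic
formula for the deviation of any Chern number (section \ref{dev}). In section
\ref{ineq} we compute its main term.\\

{\it Notations:} Matroids are finite and simple, and we identify them with their
lattices of flats. So each interval $[F,G]$ is again a matroid; we write $M|F$
and $M/F$ for the intervals below and above $F$. Flats of rank $1,2,3$ are called
points, lines and planes. The number of complete flags of $M$ is $\varphi(M)$.
We call $M$ {\it projective of order} $q\ge2$ if it is the lattice of subspaces
of a projective space with $q+1$ points on each line. This includes lines with
$q+1$ points and non-Desarguesian planes.

For a composition $I=(k_1,\ldots,k_\ell)$ of $r$ let $s_a=k_1+\ldots+k_a$, with
$s_0=0$, and let $\nu(I)=r-\ell$. A flag of type $I$ is a chain of flats of
ranks $s_1,\ldots,s_{\ell-1}$, so $\nu(I)$ is the number of ranks it omits. Let
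$f_I$ be the number of these flags. We write $e_k$ and $p_k$ for the elementary
symmetric polynomials and the power sums in $y_1,\ldots,y_r$, and
$g(\one)=g(1,\ldots,1)$. All polynomials have rational coefficients.

\section{Chern numbers and flags of flats}
\label{chern}

Let $M$ have rank $r=d+1$. Its Chow ring $A(M)$ is generated over ${\mathbb Q}$
by elements $x_F$, one for each flat of rank $1,\ldots,d$. The relations say that
$x_Fx_G=0$ for incomparable $F,G$, and that $\alpha=\sum_{F\ge x}x_F$ is
independent of the point $x$, see \cite{fy}. There is an isomorphism
$\deg:A^d(M)\to{\mathbb Q}$ with value $1$ on the monomial of each complete flag.
It satisfies $\deg(\alpha^d)=1$ and Poincar\'e duality \cite{ahk}. Put
$$y_i=-\alpha+\sum_{i\le\rk(F)\le d}x_F\quad(1\le i\le r),\qquad
c_k=e_k(y_1,\ldots,y_r).$$
We use the same symbol for a class in $A^d(M)$ and for its degree. These are the
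Chern classes of the dual tautological subbundle of \cite{best}. In the remarks
below we check that they give the Chern numbers of the introduction.

We use the following fact from \cite{bhmpw}, section 2. For a flat $F$ of rank
$k$, $0<k<r$, there is a ring homomorphism $A(M)\to A(M|F)\otimes A(M/F)$ with
$$x_G\mapsto x_G\otimes1\ \ (G<F),\qquad x_G\mapsto1\otimes x_G\ \ (G>F),$$
$$x_F\mapsto-\alpha\otimes1-1\otimes y_1,\qquad\alpha\mapsto1\otimes\alpha,$$
which kills all other $x_G$. Moreover $\deg(x_F\xi)$ is the value of
$\deg\otimes\deg$ on the image of $\xi$. These formulas give
\begin{gather}y_i\mapsto y_i\otimes1\quad(i\le k),\qquad
y_i\mapsto1\otimes y_{i-k}\quad(i>k).\label{split}\end{gather}

Let $g$ be a homogeneous polynomial of degree $d$ in $y_1,\ldots,y_r$ and let $I$
be a composition of $r$. Define $C_I(g)$ as the sum of the coefficients in $g$ of
those monomials $y_1^{m_1}\cdots y_r^{m_r}$ which satisfy
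\begin{gather}m_1+\ldots+m_i\ge i\label{park}\end{gather}
for all $i\in\{s_1,\ldots,s_{\ell-1}\}$.

\begin{pro}\label{flag} We have $\deg(g)=\sum_I(-1)^{\nu(I)}C_I(g)f_I$.
\end{pro}

{\sc Proof:} We induct on $r$, the case $r=1$ being trivial. The polynomials of
degree $d$ are spanned by $y_r^d$ and the products $(y_k-y_{k+1})y^m$, with $y^m$
a monomial of degree $d-1$. For $g=y_r^d$ only $I=(r)$ contributes, and both
sides equal $(-1)^d$.

Let $g=(y_k-y_{k+1})y^m$. Write $m=(m',m'')$, where $m'$ consists of the first
$k$ entries. Since $y_k-y_{k+1}=\sum_{\rk(F)=k}x_F$, formula (\ref{split}) gives
$$\deg(g)=\sum_{\rk(F)=k}\deg_{M|F}(y^{m'})\deg_{M/F}(y^{m''})$$
if $m_1+\ldots+m_k=k-1$, and $\deg(g)=0$ otherwise. The exponents of the two
monomials of $g$ have the same partial sums, except for the $k$-th. Hence
$C_I(g)=0$ unless $m_1+\ldots+m_k=k-1$ and $I$ is the concatenation of
compositions $I'$ of $k$ and $I''$ of $r-k$. In that case
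$C_I(g)=C_{I'}(y^{m'})C_{I''}(y^{m''})$ and $\nu(I)=\nu(I')+\nu(I'')$. Now apply
the induction hypothesis to $M|F$ and $M/F$.\hfill$\Box$\\

{\it Remarks:} (1) We have $C_I(e_d)=k_\ell$. Hall's formula for the M\"obius
function $\mu$ therefore gives $c_d=(-1)^r\sum_F\mu(0,F)\rk(F)$, which is Crapo's
invariant $\beta(M)$. By (\ref{split}) it follows that for a chain
$F_1<\ldots<F_{d-k}$, with $F_0$ and $F_{d-k+1}$ the extreme flats,
\begin{gather}\deg(x_{F_1}\cdots x_{F_{d-k}}c_k)=\prod_j\beta([F_j,F_{j+1}]).
\label{csm}\end{gather}
So $(-1)^kc_k$ is dual to the cycle ${\rm csm}_{d-k}(M)$ of \cite{lrs}, and our
Chern numbers are $(-1)^d$ times those of \cite{man}.\\
(2) Suppose $M$ is the matroid of an essential arrangement in ${\mathbb P}^d$
over any field. Let $(Y,D)$ be the wonderful compactification \cite{dcp} of the
complement. Its rational Chow ring is $A(M)$. The top Chern number of
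$\Omega^1_Y(\log D)$ is $(-1)^d$ times the Euler characteristic of $Y-D$, that
is, $\beta(M)$. Each closed stratum is a product of wonderful compactifications
of intervals. On it, $\Omega^1_Y(\log D)$ is an extension of a trivial bundle by
the logarithmic cotangent bundle of the stratum. Thus
$c_k(\Omega^1_Y(\log D))$ also satisfies (\ref{csm}), and hence equals $c_k$.

\section{Exchanging the two ends of a flag}
\label{exch}

For a complete flag $\Phi=(F_0<\ldots<F_r)$ and $1\le i\le d$ let
$\kappa_i(\Phi)\ge2$ be the number of flats strictly between $F_{i-1}$ and
$F_{i+1}$. We write $\E$ for the mean over all complete flags.

Suppose that $\rk(A\vee B)=\rk(A)+\rk(B)$. By semimodularity the map
$Z\mapsto Z\vee B$ raises the rank of each flat $Z\le A$ by exactly $\rk(B)$.
It is injective on these flats: if $Z\vee B=Z'\vee B$, then $Z$, $Z'$ and
$Z\vee Z'$ have the same rank. For a line $A$ and a point $B$ this is the
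observation behind the proof in \cite{dbe}.

\begin{lem}\label{coup} Let $a+b=r$ with $a,b\ge1$. There is a random pair
$(\Phi,\Phi')$ of complete flags, each of them uniformly distributed, such that
always
$$\kappa_i(\Phi)\le\kappa_{i+b}(\Phi')\quad(0<i<a),\qquad
\kappa_j(\Phi')\le\kappa_{a+j}(\Phi)\quad(0<j<b).$$
\end{lem}

{\sc Proof:} Choose $\Phi$ uniformly. Put $X_{i,0}=F_i$ for $0\le i\le a$ and
$X_{a,j}=F_{a+j}$ for $0\le j\le b$. For $j=1,\ldots,b$, and for each $j$ in the
order $i=a,\ldots,1$, choose $X_{i-1,j}$ uniformly among the flats strictly
between $X_{i-1,j-1}$ and $X_{i,j}$ other than $X_{i,j-1}$. In the current flag
replace $X_{i,j-1}$ by $X_{i-1,j}$. Each such step has a symmetric transition
matrix on the set of complete flags, so it preserves the uniform distribution.
Let
$$\Phi'=(X_{0,0}<\ldots<X_{0,b}<X_{1,b}<\ldots<X_{a,b})$$
be the final flag. From $X_{i,j}=X_{i-1,j}\vee X_{i,j-1}$ we get
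$X_{i,j}=X_{i,0}\vee X_{0,j}$ by induction. In particular the ranks of
$A=X_{a,0}$ and $B=X_{0,b}$ add up to that of $A\vee B$. Joining with $B$ embeds
$[X_{i-1,0},X_{i+1,0}]$ into $[X_{i-1,b},X_{i+1,b}]$. Joining with $A$ embeds
$[X_{0,j-1},X_{0,j+1}]$ into $[X_{a,j-1},X_{a,j+1}]$.\hfill$\Box$\\

Let $u_i=\varphi(M)\E(1/\kappa_i)$. This is the number of flags which omit only
the rank $i$. Put
$$\delta_i(M)=u_i-u_{i+1}\quad(1\le i\le d-1),\qquad
\delta(M)=\sum_i\delta_i(M)=u_1-u_d.$$
By Lemma \ref{coup} with $b=1$ these integers are nonnegative. Note that
$\delta_i(M)$ is the sum of $\delta([F_{i-1},F_{i+2}])$ over the flags which omit
exactly the ranks $i$ and $i+1$. For $r\ge3$ we therefore have
\begin{gather}\delta(M)=\delta_1(M)+\sum_{\rk(x)=1}\delta(M/x),\qquad
\delta_1(M)\ge\sum_{\rk(P)=3}\delta(M|P).\label{rec}\end{gather}

\section{Matroids with long lines}
\label{long}

Fix an integer $t\ge10$. Call a matroid {\it thick} if each of its lines has at
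least $t$ points. For an interval $[F,G]$ of rank two there is a line $L$ with
$G=F\vee L$, and joining with $F$ is injective on the points of $L$. So intervals
of thick matroids are thick. It follows that $\varphi(N)\ge t^{k-1}$ for $N$
thick of rank $k$.

Let $N$ be thick of rank $k\ge4$. Call a point $x$ {\it good} if $N/x$ is
projective. The order $q$ of $N/x$ is the same for all good points, since for two
of them $N/(x\vee y)$ has rank at least two and is an interval of both $N/x$ and
$N/y$. In any plane containing it, a good point lies on exactly $q+1$ lines.

\begin{lem}\label{gap} Let $N$ be thick of rank $k\ge3$. If $N$ is projective
then $\delta(N)=0$. Otherwise $\delta(N)\ge1$, and even $\delta(N)\ge t$ if
$k\ge4$.
\end{lem}

{\sc Proof:} If $N$ is projective then all $\kappa_i$ equal $q+1$, whence the
first claim. For $k=3$ the second claim is the equality case in \cite{dbe}: a
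matroid of rank three with as many lines as points is a projective plane or a
near-pencil, and a near-pencil has lines with two points.

Let $k\ge4$ and suppose $\delta(N)<t$. By (\ref{rec}) and induction, fewer than
$t$ points are not good and fewer than $t$ planes are not projective. Any line
has at least $t$ points and lies in at least $t$ planes. So it contains a good
point and lies in a projective plane, necessarily of order $q$. Hence all lines
have $q+1$ points. Counting from a good point, each plane has $q^2+q+1$ points,
so it is projective. Thus coplanar lines meet, and the points and lines of $N$
satisfy the axioms of a projective space of order $q$.

Counting again from a good point, this space has $1+q+\ldots+q^{k-1}$ points, so
its dimension is $k-1$. Each flat is a subspace and belongs to a complete flag.
Therefore flats of rank $j$ have dimension $j-1$. Conversely, a subspace of
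dimension $j-1$ is spanned by $j$ points. It lies in a flat of rank at most $j$,
and so equals that flat. Hence $N$ is projective.\hfill$\Box$\\

For real $\kappa\ge t$ put
$$[j]_\kappa=1+(\kappa-1)+\ldots+(\kappa-1)^{j-1},\qquad
h_k(\kappa)=\prod_{j=1}^k[j]_\kappa^{-1}.$$
A projective matroid of rank $k$ with $\kappa$ points on each line has
$1/h_k(\kappa)$ complete flags.

\begin{lem}\label{lip} For $k\ge2$ and $t\le\kappa\le\kappa'$ we have
$$h_k(\kappa)\le t^{1-k},\qquad 0\le h_k(\kappa)-h_k(\kappa')\le
t^{2-k}\Big(\frac1\kappa-\frac1{\kappa'}\Big).$$
\end{lem}

{\sc Proof:} This is clear for $h_2(\kappa)=1/\kappa$. For $j\ge3$ we have
$[j]_\kappa^{-1}\le(t-1)^{-2}\le1/(2t)$. The derivative of $[j]_\kappa^{-1}$ with
respect to $1/\kappa$ lies between $0$ and $(j-1)\kappa^2/(\kappa-1)^j\le1/2$.
Now use $h_k=h_{k-1}[k]_\kappa^{-1}$, the product rule and
induction.\hfill$\Box$\\

For $N$ thick of rank $k\ge2$ define
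$$Z(N)=\sum_\Phi h_k(\kappa_1(\Phi)),$$
the sum running over the complete flags of $N$. In rank one put $Z(N)=1$.

\begin{pro}\label{count} For $N$ thick of rank $k\ge2$ we have
$|Z(N)-1|\le4\,\delta(N)/t$.
\end{pro}

{\sc Proof:} If $N$ is projective, in particular if $k=2$, then $Z(N)=1$. So
assume that $N$ is not projective. Put $Z'=\sum_\Phi h_k(\kappa_2(\Phi))$. Lemma
\ref{coup} with $b=1$ and Lemma \ref{lip} give
\begin{gather}Z(N)\le Z'+\delta_1(N)/t.\label{zz}\end{gather}

(i) Let $k=3$. Suppose $N$ has $n$ points and $m=n+\delta(N)>n$ lines, and write
$|L|$ for the number of points of a line $L$. Since $\sum_L|L|(|L|-1)=n(n-1)$,
the Cauchy--Schwarz inequality gives
$$Z(N)=\sum_L\frac1{|L|^2-|L|+1}\ge\frac{m^2}{n(n-1)+m}\ge1.$$
Let $\rho(x)$ be the number of lines through $x$, so that
$Z'=\sum_x[3]_{\rho(x)}^{-1}$. Choose points $x_1,x_2$ with the two smallest
values $\rho_1\le\rho_2$ of $\rho$, and let $L=x_1\vee x_2$. A point off $L$ is
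determined by the lines joining it to $x_1$ and $x_2$. Hence
$n-|L|\le(\rho_2-1)^2$.

If $z$ is off $L$ then $\rho(z)\ge|L|$ and $\rho(z)\ge\rho_2$. So
$n\le(\rho(z)-1)^2+\rho(z)=[3]_{\rho(z)}$, and the points off $L$ contribute at
most $1$ to $Z'$. Each line joining a fixed such $z$ to a point of $L$ has at
least $t-2$ further points off $L$. Hence $(t-2)|L|\le(\rho_2-1)^2$, and the
points of $L$ contribute at most
$$\frac1{[3]_{\rho_1}}+\frac{|L|}{[3]_{\rho_2}}\le\frac1t+\frac1{t-2}\le\frac3t.$$
Since $\delta(N)\ge1$, formula (\ref{zz}) gives $Z(N)\le1+4\delta(N)/t$.

(ii) Let $k\ge4$. We sort the terms of $Z'$ by the point $x=F_1$. A good point
contributes $[k]_{q+1}^{-1}$. We claim that all good points together contribute
at most $2$. We may assume that there are two good points; let $L$ be their line.
It lies in $[k-2]_{q+1}$ planes. As in (i), each of these has at most $q^2$
points off $L$, and $|L|\le q^2$. So $N$ has at most
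$q^2+q^2[k-2]_{q+1}\le2[k]_{q+1}$ points, which proves the claim.

If $x$ is not good then $\delta(N/x)\ge1$ by Lemma \ref{gap}. By induction its
contribution is at most
$$\frac{Z(N/x)}{2t}\le\frac{1+4\delta(N/x)/t}{2t}\le\frac{\delta(N/x)}t.$$
Now (\ref{rec}) and (\ref{zz}) give $0\le Z(N)\le2+\delta(N)/t$. Since
$\delta(N)\ge t$ by Lemma \ref{gap}, we obtain
$|Z(N)-1|\le2\delta(N)/t$.\hfill$\Box$

\section{The deviation from proportionality}
\label{dev}

We use the cycle lemma \cite{dm}, \cite{ran} in the following two forms. If a
sequence of $\ell$ integers has sum $-1$, then exactly one of its $\ell$ cyclic
rotations has all proper partial sums nonnegative. If it has sum $1$, then
exactly one rotation has all partial sums positive.

\begin{lem}\label{cyc} Let $g$ be symmetric and homogeneous of degree $d$ with
$g(\one)=0$. Then $\sum_IC_I(g)=0$ when $I$ runs through a class of compositions
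of $r$ under cyclic rotation.
\end{lem}

{\sc Proof:} Split the variables into consecutive blocks of sizes
$k_1,\ldots,k_\ell$. For a monomial of degree $d$ let $z_a$ be its degree in the
$a$-th block, minus $k_a$. Then $\sum_az_a=-1$, and the monomial counts towards
$C_I$ if and only if all proper partial sums of $(z_a)$ are nonnegative. Rotating
the blocks does not change the coefficients of $g$. By the cycle lemma the sum of
$C_{I'}(g)$ over the $\ell$ rotations $I'$ of $I$ is therefore $g(\one)=0$. Each
member of the class occurs equally often in this sum.\hfill$\Box$\\

If $M$ is projective, of any order, then $f_I$ does not depend on the order of
the parts of $I$. So Proposition \ref{flag} and Lemma \ref{cyc} recover
Hirzebruch proportionality for it: $c_\lambda/b_\lambda$ is independent of
$\lambda$.

For the rest of this section let $M$ be thick of rank $r\ge3$, with $t\ge4r$.
Write $\delta=\delta(M)$. For a composition $I=(k_1,\ldots,k_\ell)$ of $r$ put
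$$\tilde f_I=\sum_\Phi\ \prod_{a:\,k_a\ge2}
h_{k_a}\big(\kappa_{s_{a-1}+1}(\Phi)\big).$$

\begin{lem}\label{repl} We have $\sum_I|\tilde f_I-f_I|\le4r^2\delta/t$.
\end{lem}

{\sc Proof:} A flag of type $I$ cuts $M$ into intervals $N_1,\ldots,N_\ell$ of
ranks $k_1,\ldots,k_\ell$. It contributes $1$ to $f_I$ and $\prod_aZ(N_a)$ to
$\tilde f_I$. Both $1$ and $Z(N_b)$ are at most $t^{1-k_b}\varphi(N_b)$. Replacing
one factor at a time and using Proposition \ref{count}, we get
$$\Big|\prod_aZ(N_a)-1\Big|\le\frac4t\sum_{a:\,k_a\ge3}\delta(N_a)
\prod_{b\ne a}t^{1-k_b}\varphi(N_b).$$
The sum of $\delta(N_a)\prod_{b\ne a}\varphi(N_b)$ over all flags of type $I$
equals the sum of the $\delta_i(M)$ with $s_{a-1}<i<s_a-1$, so it is at most
$\delta$. Thus
$$|\tilde f_I-f_I|\le\frac{4\delta}t\sum_{a:\,k_a\ge3}\ \prod_{b\ne a}t^{1-k_b}.$$
Now sum over $I$. There are fewer than $r^2/2$ possibilities for the pair
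$(s_{a-1},s_a)$. Given this pair, $I$ is determined by the set $S$ of omitted
ranks outside $[s_{a-1},s_a]$, and the last product is $t^{-|S|}$. Its sum over
all $S$ is at most $(1+1/t)^d\le2$.\hfill$\Box$

\begin{lem}\label{rot} If $I'$ is a cyclic rotation of $I$ and $\nu=\nu(I)$, then
$|\tilde f_{I'}-\tilde f_I|\le\nu\,t^{1-\nu}\delta$.
\end{lem}

{\sc Proof:} We may assume $\ell\ge2$. First let $I'$ arise by moving the last
part $b=k_\ell$ to the front. Take $(\Phi,\Phi')$ from Lemma \ref{coup}, and use
$\Phi$ to compute $\tilde f_I$ and $\Phi'$ to compute $\tilde f_{I'}$. The
functions $h_k$ are decreasing. So for each part other than the moved one, the
factor at $\Phi'$ is at most the factor at $\Phi$. If $b=1$ this gives
$\tilde f_{I'}\le\tilde f_I$. If $b\ge2$, the product of these other factors is
at most $t^{b-1-\nu}$, and Lemma \ref{lip} gives
$$\tilde f_{I'}-\tilde f_I\le t^{b-1-\nu}\,t^{2-b}\,(u_1-u_{r-b+1})\le
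t^{1-\nu}\delta.$$
Any rotation of $I$ is reached by moving each part at most once, and at most
$\nu$ parts exceed $1$. This bounds $\tilde f_{I'}-\tilde f_I$ as claimed.
Exchanging $I$ and $I'$ gives the other bound.\hfill$\Box$\\

For $1\le i\le d$ write $C_i(g)$ for $C_I(g)$, where $I$ is the composition which
omits only the rank $i$. Let $\|g\|$ be the sum of the positive coefficients of
$g$.

\begin{thm}\label{asym} Let $g$ be symmetric and homogeneous of degree $d$ with
$g(\one)=0$. Put $\gamma_j(g)=-\sum_{i=1}^jC_i(g)$. If each line of $M$ has at
least $t\ge4r$ points, then
$$\Big|\deg(g)-\sum_{j=1}^{d-1}\gamma_j(g)\,\delta_j(M)\Big|\le
\frac{6r^2}t\,\|g\|\,\delta(M).$$
\end{thm}

{\sc Proof:} We sort the terms in Proposition \ref{flag} by $\nu=\nu(I)$. The
compositions with $\nu=0$ form one rotation class, and so do those with $\nu=1$.
By Lemma \ref{cyc} the term with $\nu=0$ vanishes and $\sum_{i=1}^dC_i(g)=0$. So
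the terms with $\nu=1$ add up to
$$-\sum_{i=1}^dC_i(g)u_i=\sum_{j=1}^{d-1}\gamma_j(g)\delta_j(M).$$

Since $g(\one)=0$ we have $|C_I(g)|\le\|g\|$ for all $I$. By Lemma \ref{repl},
replacing $f_I$ with $\tilde f_I$ in the terms with $\nu\ge2$ costs at most
$4r^2\|g\|\delta/t$. Choose a representative $I_0$ in each rotation class. By
Lemma \ref{cyc} we may then replace $\tilde f_I$ with
$\tilde f_I-\tilde f_{I_0}$ without changing the sum. By Lemma \ref{rot} the
result has absolute value at most
$$\|g\|\,\delta\sum_{\nu\ge2}\binom d\nu\nu\,t^{1-\nu}
=\|g\|\,\delta\,d\big((1+1/t)^{d-1}-1\big)\le\frac{2r^2}t\,\|g\|\,\delta.$$
Adding the two errors proves the theorem.\hfill$\Box$

\section{The inequalities}
\label{ineq}

It remains to compute the numbers $C_i(g)$. The argument is a version of Pollak's
cyclic count of parking functions.

\begin{lem}\label{first} Let $g$ be as in Theorem \ref{asym} and let
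$1\le i\le d-1$. Then $i(d-i)\,C_i(g)$ is the coefficient of $s^{i-1}$ in
$$g(\underbrace{s,\ldots,s}_{i},\underbrace{1,\ldots,1}_{d-i},0).$$
\end{lem}

{\sc Proof:} We have $C_{(1,\ldots,1)}(g)=0$. So $C_i(g)$ is the sum of the
coefficients of those monomials for which (\ref{park}) fails at $i$ and holds at
all other indices in $\{1,\ldots,d\}$. This amounts to three conditions:

(i) $m_r=0$;

(ii) $(m_1-1,\ldots,m_i-1)$ has sum $-1$ and nonnegative proper partial sums;

(iii) $(m_{i+1}-1,\ldots,m_d-1)$ has sum $1$ and positive partial sums.

Consider all exponents of total degree $d$ with $m_r=0$ and
$m_1+\ldots+m_i=i-1$. The sum of their coefficients is the coefficient of
$s^{i-1}$ in the statement. The group ${\mathbb Z}/i\times{\mathbb Z}/(d-i)$ acts
on them by rotating the two blocks, and it preserves the coefficients of $g$. By
the cycle lemma, each such exponent is carried by exactly one group element to an
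exponent satisfying (ii) and (iii).\hfill$\Box$

\begin{thm}\label{mythm} Let $M$ have rank $r=d+1\ge3$ and suppose that each line
has at least $45r^4$ points. Then
$$2(d+1)\,c_2c_1^{d-2}-d\,c_1^d\ge(d-1)^{d-2}\,\delta(M).$$
The left hand side vanishes if and only if $M$ is projective.
\end{thm}

{\sc Proof:} The left hand side is $\deg(g)$ for $g=p_1^d-r\,p_2p_1^{d-2}$. We
have $g(\one)=0$ and $\|g\|\le r^d$. Let $1\le i\le d-1$ and $j=d-i$. The
substitution of Lemma \ref{first} sends $p_1$ to $is+j$ and $p_2$ to $is^2+j$.
The coefficient of $s^{i-1}$ in $p_1^d$ is
$$w_i=\binom d{i-1}i^{i-1}j^{j+1}.$$
In $p_2p_1^{d-2}$ it is
$$\binom{d-2}{i-3}i^{i-2}j^{j+1}+\binom{d-2}{i-1}i^{i-1}j^{j}
=\frac{w_i}{d(d-1)}\Big(\frac{(i-1)(i-2)}i+j+1\Big).$$
The last bracket equals $d-2+2/i$. Since $r(d-2+2/i)-d(d-1)=2(r-i)/i$, we find
$$-C_i(g)=\frac{w_i}{ij}\cdot\frac{2(r-i)}{i\,d(d-1)}>0.$$
Therefore $\gamma_i(g)\ge\gamma_1(g)=2(d-1)^{d-2}$ for $1\le i\le d-1$, and the
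main term in Theorem \ref{asym} is at least $2(d-1)^{d-2}\delta(M)$. On the other
hand
$$\Big(\frac r{d-1}\Big)^{d-2}=\Big(1+\frac2{d-1}\Big)^{d-2}<\exp(2)<7.5.$$
With $t=45r^4$ the error term is thus at most
$6r^{d+2}\delta(M)/t\le(d-1)^{d-2}\delta(M)$. This proves the inequality. It
shows that $\deg(g)=0$ implies $\delta(M)=0$, and Theorem \ref{asym} gives the
converse. We conclude by Lemma \ref{gap}.\hfill$\Box$

\begin{thm}\label{euler} Let $M$ have rank $r=d+1\ge3$ and suppose that each line
has at least $6r^5$ points. For every partition $\lambda\ne(d)$ of $d$ we have
$$\frac{c_d}r-\frac{c_\lambda}{b_\lambda}\ge\frac{\delta(M)}{r^3}.$$
The left hand side vanishes if and only if $M$ is projective.
\end{thm}

{\sc Proof:} Let $g=e_d/r-b_\lambda^{-1}\prod_ae_{\lambda_a}$. Then $g(\one)=0$
and $\|g\|\le1$. The substitution of Lemma \ref{first} sends $e_d$ to $s^i$, and
it sends $\prod_ae_{\lambda_a}$ to a polynomial with nonnegative coefficients.
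Hence $-C_i(g)\ge0$ for $1\le i\le d-1$, and
$$\gamma_i(g)\ge\gamma_1(g)=\frac1{d-1}\prod_a
\frac{\binom{r-2}{\lambda_a}}{\binom r{\lambda_a}}
=\frac1{r-2}\prod_a\psi(\lambda_a),\qquad
\psi(x)=\frac{(r-x)(r-1-x)}{r(r-1)}.$$
The function $\log\psi$ is concave on $[0,d-1]$ and vanishes at $0$. The
partition $(d-1,1)$ dominates every $\lambda\ne(d)$. By the majorization
inequality for concave functions,
$$\gamma_1(g)\ge\frac{\psi(d-1)\psi(1)}{r-2}=\frac2{r^2(r-1)}\ge\frac2{r^3}.$$
With $t=6r^5$ the error term in Theorem \ref{asym} is at most $\delta(M)/r^3$.
This proves the inequality, and the equality case follows as
before.\hfill$\Box$\\

By remark (2) in section \ref{chern} we obtain the following geometric statement.

\begin{cor}\label{geom} Let ${\mathcal A}$ be an essential hyperplane arrangement
in ${\mathbb P}^d$, $d\ge2$, over any field, and let $(Y,D)$ be the wonderful
compactification of its complement. Suppose that the intersection of any two
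members of ${\mathcal A}$ lies on at least $45(d+1)^4$ members. Then
$\Omega^1_Y(\log D)$ satisfies (\ref{my}), with equality if and only if the
intersection lattice of ${\mathcal A}$ is a finite projective
geometry.\hfill$\Box$
\end{cor}

{\it Remarks:} (1) A spanning subset of ${\mathbb P}^d({\mathbb F}_q)$ is thick
if each line meets it in at most one or in at least $t$ points. Examples are the
complement of any hypersurface of degree at most $q+1-t$, and the smooth
Hermitian hypersurface if $q$ is a square with $\sqrt q+1\ge t$. Truncations of
thick matroids to rank at least three are thick. On the other hand, Hirzebruch's
inequality \cite{hir} implies that any finite non-collinear set in the complex
projective plane has a line with just two or three points. So no thick matroid of
rank at least three is realizable in characteristic zero.\\
(2) For the affine geometry of dimension $d$ over ${\mathbb F}_q$ we have
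$\delta=\delta_1>0$. By Theorem \ref{asym} the left hand side in Theorem
\ref{mythm} is then $(2(d-1)^{d-2}+O(1/q))\,\delta$ for fixed $d$. So the
constant in that theorem is optimal up to a factor of two.\\
(3) The bounds $45r^4$ and $6r^5$ have not been optimized. Our argument needs
them to make the flags which omit two or more ranks contribute only an error
term. It gives no information when $M$ has short lines.

\end{document}
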